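# Optimal single-deletion codes of length four from a regular polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lee and Oh proved that, for even $q$, the largest $q$-ary single-deletion-correcting code of length four has $q^2(q+2)/4$ words, and that a perfect code attains this size. Their proof rests on recursive constructions of Steiner quadruple systems and group divisible systems. We give a short, self-contained proof. One explicit code, read off from the trapezoids and kites of a regular $q$-gon, works for every even $q$.

## 1. Introduction

The alphabet is $\mathbb Z_q=\{0,\dots,q-1\}$. A word of length four *covers* the words of length three obtained from it by deleting one letter. A set $C\subseteq\mathbb Z_q^4$ is a *single-deletion-correcting code*, or simply a *code*, if every word of length three is covered by at most one word of $C$. The code is *perfect* if every word of length three is covered by exactly one. Let $N(4,q,1)$ be the largest size of a code.

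**Theorem** (Kim, Lee and Oh [2]). *For every even $q\ge2$,*
$$N(4,q,1)=\frac{q^2(q+2)}4,$$
*and there is a perfect code of this size.*

**Previous work.** Levenshtein [4] proved that $N(4,q,1)\le q(q+1)^2/4$, and for even $q$ he constructed perfect codes of size $(q^3+q^2+2q)/4$. Kim, Lee and Oh closed the gap. Their upper bound is a counting argument, but their construction has several stages.

- For $q\equiv2,4\pmod 6$, they need Steiner quadruple systems with an additional "step property". They obtain these by reworking Hanani's six-case induction [1], including special systems on 14 and 38 points.
- For $q\equiv6\pmod{12}$, they use group divisible systems of Mills [6] and a tabulated code for $q=6$.
- For $q\equiv0\pmod{12}$, they use a doubling construction based on one-factorizations.

I know of no earlier proof of the theorem that avoids existence theorems for such designs.

**What is new.** The new contribution is the construction in Section 2 and its verification in Section 3. The construction is the same for all even $q$. It needs no induction, no tabulated small cases and no results from design theory. The verification is an explicit decoding rule. Section 4 proves the upper bound, so no cited result is used anywhere in the proof.

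**Borrowed ideas.** Section 4 is the counting argument of [2], shortened by the use of weights. Our codewords with a repeated letter are, up to relabelling, those of [2]. The difficulty lies in finding the codewords with four distinct letters.

Kites and trapezoids in a regular polygon are classical in Köhler's approach to cyclic Steiner quadruple systems [3]; see [5] for a recent account. There one must select a suitable subfamily of the trapezoids, which leads to a difficult matching problem. For ordered triples no such selection is needed. A typical triangle lies in three trapezoids, one for each choice of base, and we let each of them cover two of its six orderings.

## 2. The construction

Let $q=2m$. Place $0,1,\dots,q-1$ counterclockwise at equally spaced points of a circle. The *antipode* of $a$ is $a^*=a+m$. The two-letter word $aa^*$ is *rising* if $0\le a<m$, and *falling* otherwise. So each diameter has one rising and one falling ordering.

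A *chord* is a set $\{a,b\}$ of two distinct letters, and its *sum* is $a+b\in\mathbb Z_q$. The two ends of a chord of sum $s$ are exchanged by the reflection $x\mapsto s-x$, so the chord is perpendicular to the axis of that reflection. For $s=2a$, the axis passes through $a$ and $a^*$. This gives the two geometric facts we need.

**(G1)** Distinct chords with the same sum are parallel. In particular, both ends of one lie on the same side of the other.

**(G2)** A chord with sum $2a$ contains neither $a$ nor $a^*$, and these two letters lie on opposite sides of it.

A *triple* is a word $xyz$ of three distinct letters. It contains at most one antipodal pair, so it is of exactly one of the following four kinds.

- **Positive:** it has no antipodal pair and runs counterclockwise, or $yz$ is rising.
- **Negative:** it has no antipodal pair and runs clockwise, or $xy$ is rising.
- **Split:** $z=x^*$.
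- **Falling:** $xy$ or $yz$ is falling.

A letter $x$ is *clear of* a chord $f$ if neither $x$ nor $x^*$ belongs to $f$. In a positive triple, the first letter is clear of the chord formed by the other two. In a negative triple, the last letter is.

**Lemma.** *Let $x$ and $y$ be clear of a chord $f$, and let $uv$ denote an ordering of $f$.*

1. *Exactly one ordering makes $xuv$ positive, and exactly one makes $uvx$ negative.*
2. *If $x$ and $y$ lie on the same side of $f$, replacing $x$ by $y$ changes neither of these orderings.*
3. *If $x$ and $y$ lie on opposite sides of $f$, then $xuv$ is positive if and only if $uvy$ is negative.*

*Proof.* If $f$ is a diameter, each of these conditions just says that $uv$ is rising. Otherwise the triples involved have no antipodal pair. Then $xuv$ is positive exactly when $x$ lies to the left of the line directed from $u$ to $v$, and $uvx$ is negative exactly when $x$ lies to its right. The same holds for $y$. ∎

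**The code.** Let $C_q$ consist of the following four families.

**Trapezoids.** For each ordered pair $(e,f)$ of chords with the same sum, such that the ends of each are clear of the other, take the word $abcd$ with $\{a,b\}=e$ and $\{c,d\}=f$ in which
$$abc,\ abd\ \text{ are negative},\qquad acd,\ bcd\ \text{ are positive}.$$
There is exactly one such word, by (G1) and parts 1 and 2 of the Lemma.

**Kites.** For each letter $a$ and each chord $f$ with sum $2a$, take the word $abca^*$ with $\{b,c\}=f$ in which
$$abc\ \text{ is positive},\qquad bca^*\ \text{ is negative}.$$
There is exactly one such word, by (G2) and parts 1 and 3 of the Lemma. The other two words it covers are the split triples $aba^*$ and $aca^*$.

**Loops.** For each falling word $bc$ and each $a\notin\{b,c\}$, take $abca$. It covers the falling triples $abc$ and $bca$, and the words $aba$ and $aca$.

**Doubles.** For each $(a,b)\in\mathbb Z_q^2$, with $a=b$ allowed, take $abab$ if $ab$ is rising, and $aabb$ otherwise. This word covers $aab$ and $abb$. If $ab$ is rising, it also covers $aba$ and $bab$.

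For each family, we have listed every word that a member covers.

## 3. The code is perfect and has the required size

We show that each word of length three is covered by exactly one member of $C_q$.

**A positive triple $xyz$.** By the lists above, it can be covered only by a trapezoid with $x\in e$ and $f=\{y,z\}$, or by a kite with $a=x$ and $f=\{y,z\}$. Put $w=y+z-x$.

- If $w\ne x$, there is no such kite, and the only candidate is the trapezoid with $e=\{x,w\}$. This trapezoid exists. Indeed, $x$ is clear of $f$, so the differences $z-x=w-y$ and $y-x=w-z$ lie outside $\{0,m\}$. Hence the ends of each chord are clear of the other.
- If $w=x$, there is no such trapezoid. The kite exists, because $y+z=2x$.

In both cases, part 1 of the Lemma shows that $f$ appears in the codeword in the order $yz$. So the unique candidate does cover $xyz$.

**A negative triple $xyz$.** It can be covered only by a trapezoid with $e=\{x,y\}$ and $z\in f$, or by a kite with $a=z^*$ and chord $\{x,y\}$. Put $w=x+y-z$. If $w\ne z$, the only candidate is the trapezoid with $f=\{z,w\}$, which exists as before because $z$ is clear of $e$. If $w=z$, the only candidate is the kite, which exists because $x+y=2z=2z^*$. Again, part 1 of the Lemma shows that the candidate covers $xyz$.

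**A split triple $xyx^*$.** It is covered precisely by the kites with $a=x$ and $y\in f$. This forces $f=\{y,2x-y\}$, which is a chord because $y\notin\{x,x^*\}$.

**A falling triple.** Let $bc$ be its falling pair and $a$ its other letter. It is covered by the loop $abca$ and by nothing else.

**A word $xyx$ with $y\ne x$.** If $y\ne x^*$, it is covered only by the loop $xbcx$, where $bc$ is the falling ordering of $\{y,y^*\}$. If $y=x^*$, it is covered only by the double $abab$, where $ab$ is the rising ordering of $\{x,y\}$.

**A word $xxy$ or $xyy$, with $x=y$ allowed.** It is covered only by the double belonging to $(x,y)$.

These cases exhaust $\mathbb Z_q^3$, so $C_q$ is a perfect code.

**The size.** There are $q^2$ doubles and $q(q-2)/2$ loops. Of the $q(q-1)(q-2)$ triples, the doubles cover none and the loops cover $q(q-2)$. The remaining $q(q-2)^2$ are covered four at a time by the trapezoids and kites. Therefore
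$$|C_q|=q^2+\frac{q(q-2)}2+\frac{q(q-2)^2}4=\frac{q^2(q+2)}4 .$$

## 4. The upper bound

In this section $a,b,c,d$ denote distinct letters. Give each word of length three a weight according to its pattern:
$$aaa\mapsto4,\qquad aab,\ abb\mapsto2,\qquad abc\mapsto1,\qquad aba\mapsto0 .$$
The total weight of $\mathbb Z_q^3$ is
$$4q+4q(q-1)+q(q-1)(q-2)=q^3+q^2+2q .$$

A word of pattern $abca$ covers total weight $2$. Every other word of length four covers total weight at least $4$:

- A word in which some letter occurs at least three times covers a word of weight $4$.
- Each of $aabb$, $abab$, $abba$, $aabc$, $baac$, $bcaa$ covers two words of weight $2$.
- Each of $abac$, $baca$ covers one word of weight $2$ and two of weight $1$.
- The word $abcd$ covers four words of weight $1$.

Let $C$ be any code, and let $k$ be the number of its words of pattern $abca$. Distinct codewords cover disjoint sets, so
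$$4|C|-2k\le q^3+q^2+2q .$$

For fixed $a$, each codeword $abca$ covers two of the $q-1$ words $axa$ with $x\ne a$. Since $q-1$ is odd, there are at most $(q-2)/2$ such codewords. Thus $2k\le q(q-2)$, and
$$4|C|\le q^3+q^2+2q+q(q-2)=q^2(q+2).$$
Together with Section 3, this proves the Theorem. ∎

## 5. An example and a by-product

**The case $q=6$.** The rising words are $03$, $14$ and $25$. The $72$ words of $C_6$ are:

- the 12 trapezoids $1025$, $2501$, $4325$, $2534$, $2103$, $0312$, $5403$, $0345$, $3214$, $1423$, $0514$, $1450$;
- the 12 kites, which are the translates of $0153$ and $0243$ modulo $6$;
- the 12 loops $a30a$, $a41a$, $a52a$, with $a$ different from the two middle letters;
- the 36 doubles.

For instance, the received word $012$ is positive with $w=3$, so it decodes to the trapezoid $0312$. The received word $015$ is positive with $w=0=x$, so it decodes to the kite $0153$.

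**Directed quadruple systems.** By Section 3, the trapezoids and kites cover every triple exactly once, except that they cover no falling triple. Add all words $abcd$ in which $ab$ and $cd$ are distinct falling words. These cover each falling triple exactly once and cover nothing else. For every even $q\ge4$, we thus get an explicit family of words with four distinct letters that covers every triple exactly once. This is a directed quadruple system, an ordered Steiner system of the kind studied in [4].
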